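\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\overline F}
\newcommand{\1}{\mathbf 1}
\renewcommand{\o}{\omega}

\begin{document}

\title[Slowdown of RWRE without Kesten's condition]{Precise slowdown probabilities for random walk in random environment without Kesten's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nearest neighbour random walk on $\Z$ in an iid environment. Buraczewski and Dyszewski found the precise annealed probability of a slowdown under Kesten's condition, an extra moment and a nonarithmeticity assumption. We identify all ballistic environments for which the underlying one-trap formula is true. They are exactly those with $\eps\log\P(A>1-\eps)\to0$, where $A$ denotes the odds of a jump to the left. The formula is made explicit for every such environment with drifts of both signs, and also, under an integrability condition, for positive and zero drifts. In the latter case the probability is asymptotic to $Cn^{7/6}\exp(-cn^{1/3})$.
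\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walk in random environment}
Let $\o=(\o_i)_{i\in\Z}$ be iid random variables with values in $(0,1)$. Given $\o$, let $X=(X_n)_{n\ge0}$ be the Markov chain that starts at $0$ and moves from $i$ to $i+1$ with probability $\o_i$, and to $i-1$ otherwise. Its quenched law is $\P_\o$. Averaging over $\o$ gives the annealed law $\P$, which is the subject of this paper. Background can be found in \cite{Z}.

Put $A_i=(1-\o_i)/\o_i$ and write $A$ for a generic copy. Our standing assumption is
\begin{equation}\label{eq:s}
\E A^s<1\quad\text{for some }s\in(0,1].
\end{equation}
By Solomon \cite{S}, the walk then tends to $+\infty$ and $X_n/n\to v$ a.s. With $\rho=\E A$, one has $v=(1-\rho)/(1+\rho)$ if $\rho<1$ (the ballistic regime) and $v=0$ otherwise (the sub-ballistic regime). Note that \eqref{eq:s} is automatic in the ballistic regime. Kesten, Kozlov and Spitzer \cite{KKS} obtained the limit laws of $X_n$ when, for some $\alpha>0$,
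\begin{equation}\label{eq:kesten}
\E A^\alpha=1,\qquad \E[A^\alpha\log^+A]<\infty,\qquad \log A\text{ is nonarithmetic}.
\end{equation}

\subsection{The ballistic regime}
We are interested in $\P(X_n-vn<-x)$. Dembo, Peres and Zeitouni \cite{DPZ} found the order of its logarithm for $x=\eps n$ in two situations: drifts of both signs, and positive and zero drifts. In the first one Buraczewski and Dyszewski passed from the logarithm to the probability itself.

\begin{lem}[Buraczewski, Dyszewski \cite{BD}]\label{lem:BD}
If \eqref{eq:kesten} holds with $\alpha>1$ and $\E A^{\alpha+\delta}<\infty$ for some $\delta>0$, then
\[
\P(X_n-vn<-x)\sim\mathcal C(\alpha)(vn-x)x^{-\alpha}
\]
uniformly in $x$ not too close to $vn$ such that $x>n^{1/\alpha}(\log n)^M$ with $M>2$ if $\alpha\le2$, and $x\gg n^{1/2}\log n$ if $\alpha>2$.
\end{lem}

In the second situation the best result we know of gives the constant in the exponent. See also Gantert \cite{G} for a related model.

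\begin{lem}[Pisztora, Povel, Zeitouni \cite{PPZ}]\label{lem:PPZ}
If $A\le1$ a.s.\ and $q=\P(A=1)\in(0,1)$, then for $\eps\in(0,v)$
\[
\lim_{n\to\infty}n^{-1/3}\log\P(X_n<(v-\eps)n)=-\frac32\Big|\frac{\pi\log q}2\Big|^{2/3}\Big(\frac\eps v\Big)^{1/3}.
\]
\end{lem}

Lemma \ref{lem:BD} can be written in a way that makes sense for any environment. Let $Z_0=0$, and let $Z_j$ be a sum of $Z_{j-1}+1$ geometric variables on $\{0,1,\dots\}$ with mean $A_j$, independent given $\o$. Define
\[
\nu=\min\{j\ge1:Z_j=0\},\qquad S=\sum_{j<\nu}Z_j,\qquad H(t)=\frac{\P(S>t)}{\E\nu}.
\]
One may think of $H(t)$ as the density of traps that hold the walk for more than $2t$ steps. As explained in \cite[Section 3]{BD}, Lemma \ref{lem:BD} amounts to the \emph{one-trap formula}
\begin{equation}\label{eq:main}
\P(X_n-vn<-x)\sim(vn-x)\,H\Big(\frac{x}{2v}\Big).
\end{equation}
Our main result says exactly when this formula is true.

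\begin{thm}\label{thm:1}
Assume $\E A<1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\lim_{\eps\downarrow0}\eps\log\P(A>1-\eps)=0$.
\item[(ii)] For every $\eps\in(0,v)$, \eqref{eq:main} holds with $x=\eps n$.
\item[(iii)] For every $\eps\in(0,v)$, \eqref{eq:main} holds uniformly in $\eps n\le x\le vn-\eps\sqrt n$.
\end{enumerate}
\end{thm}

Condition (i) holds whenever $\P(A\ge1)>0$, and also, for instance, if $\o_0$ is uniform on $(1/2,1)$. If $\P(A>1-\eps)=\exp(-\eps^{-\gamma})$ for small $\eps$, it holds if and only if $\gamma<1$. When (i) fails we do not offer a substitute for \eqref{eq:main}.

In the two situations of \cite{DPZ} we compute $H$ and enlarge the range of $x$. Let
\[
U=1+A_1+A_1A_2+\cdots,\qquad
h(t)=\E\Big[e^{-t/(UU')}-e^{-t/(U(U'-1))}\Big],
\]
where $U'$ is an independent copy of $U$. The results below hold along every sequence $x=x_n$ with the stated properties, so they are uniform in the corresponding ranges. We write $a_n\ll b_n$ for $a_n/b_n\to0$.

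\begin{thm}\label{thm:2}
Assume $\E A<1$ and $\P(A>1)>0$. Then $H(t)\sim h(t)$. Formula \eqref{eq:main} holds if $x\to\infty$, $vn-x\gg\log n$ and
\begin{equation}\label{eq:range}
n\int_1^\infty\min\Big\{1,\ \frac yx\big(1+|\log (nh(x))|\big)\Big\}h(y)\,dy\ll x.
\end{equation}
Condition \eqref{eq:range} is always satisfied for $x\ge\eps n$.
\end{thm}

This covers arithmetic laws, laws for which $\E A^\alpha=1$ has no positive root, and laws with no moment of order above one. Under \eqref{eq:kesten} it takes the following form, with
\[
\mathcal C_1(\alpha)=\frac{\Gamma(\alpha)\,\big(\E[U^\alpha-(U-1)^\alpha]\big)^2}{\E[A^\alpha\log A]}.
\]

\begin{cor}\label{cor}
If \eqref{eq:kesten} holds with $\alpha>1$, then
\[
\P(X_n-vn<-x)\sim(2v)^\alpha\mathcal C_1(\alpha)(vn-x)x^{-\alpha}
\]
provided that $vn-x\gg\log n$ and
\[
x\gg\begin{cases}n^{1/\alpha},&\alpha<2,\\ (n\log n\log\log n)^{1/2},&\alpha=2,\\ (n\log n)^{1/2},&\alpha>2.\end{cases}
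\]
\end{cor}

The constant agrees with the scale of the stable limits found for $\alpha<2$ in \cite{ESZ,ESTZ}. The arXiv version of \cite{BD} allows $vn-x$ to diverge arbitrarily slowly. That part of the statement needs a correction: Proposition \ref{prop:edge} shows that the formula is false for $1\le vn-x\le c\log n$.

Next we turn Lemma \ref{lem:PPZ} into an asymptotic equivalence.

\begin{thm}\label{thm:3}
Assume $A\le1$ a.s.\ and $q=\P(A=1)\in(0,1)$. Then \eqref{eq:main} holds if $x\gg n^{3/4}$ and $vn-x\gg n^{1/3}$. If moreover $\E[(1-A)^{-1};A<1]<\infty$, then $B=\E[q^{-U};A_1<1]$ is finite and
\begin{equation}\label{eq:neutral}
H(t)\sim qB^2\Big(\frac{32L_t}{3\pi\beta}\Big)^{1/2}e^{-3\beta L_t/2},\qquad \beta=\log\frac1q,\quad L_t=\Big(\frac{\pi^2t}{2\beta}\Big)^{1/3}.
\end{equation}
In particular $\P(X_n<(v-\eps)n)$ is asymptotic to an explicit constant times
\[
n^{7/6}\exp\big\{-\tfrac32(\pi\beta/2)^{2/3}(\eps n/v)^{1/3}\big\}.
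\]
\end{thm}

\subsection{The sub-ballistic regime}
For $\alpha\le1$ the exponent of the slowdown probability is due to Fribergh, Gantert and Popov \cite{FGP}. The precise asymptotics were given in \cite{BD} under \eqref{eq:kesten} and $\E A^{\alpha+\delta}<\infty$, for $\log n\ll x<n^\alpha(\log n)^{-M}$ with $M>2\alpha$. Our method needs only \eqref{eq:s}.

\begin{thm}\label{thm:4}
Assume \eqref{eq:s} and $\P(A>1)>0$. If $x\gg\log n$ and $x\int_1^nh(y)\,dy\ll n$, then $\P(X_n<x)\sim xh(n/2)$.

Under \eqref{eq:kesten} this gives $\P(X_n<x)\sim2^\alpha\mathcal C_1(\alpha)xn^{-\alpha}$ for $\log n\ll x\ll n^\alpha$ if $\alpha<1$, and for $\log n\ll x\ll n/\log n$ if $\alpha=1$.
\end{thm}

\subsection{The structure of the paper}
Section \ref{sec:bp} reduces the problem to a branching process, and Section \ref{sec:app} outlines the method. The tools are collected in Section \ref{sec:pre} and used in Section \ref{sec:W} to prove the one-trap formula. Sections \ref{sec:nest} and \ref{sec:neutral} compute $H$. Section \ref{sec:sharp} contains the converse results. The letters $c,C$ denote positive constants whose values may change.

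\section{Branching process in random environment with immigration}\label{sec:bp}

\subsection{The associated branching process}
We view $Z$ as a population. Generation $j$ consists of the children of generation $j-1$ and of the $j$th immigrant. The descendants of an immigrant, not counting the immigrant, form its \emph{family}. Let $W_k$ be the total size of the first $k$ families and let $V_k=Z_1+\dots+Z_k$. By \cite{KKS}, the hitting time $T_k=\min\{n:X_n=k\}$ satisfies
\begin{equation}\label{eq:T}
T_k\stackrel d=k+2W_k\quad\text{under }\P.
\end{equation}
The zeros of $Z$ cut the process, together with its environment, into iid \emph{cycles}. Their lengths and total populations $(\nu_i,S_i)$ are copies of $(\nu,S)$. With $N=\min\{j:\nu_1+\dots+\nu_j\ge k\}\le k$ we have
\begin{equation}\label{eq:sand}
\sum_{i<N}S_i\le V_k\le W_k\le\sum_{i\le N}S_i .
\end{equation}
Under $\P$, the chain $Z$ has positive transition probabilities, and Jensen's inequality gives $\E[Z_{j}^s\mid Z_{j-1}]\le\E A^s\,(1+Z_{j-1}^s)$. Such a geometric drift towards a finite set implies that return times have an exponential moment \cite[Chapter 15]{MT}. Thus
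\begin{equation}\label{eq:nu}
\P(\nu>r)\le Ce^{-cr}.
\end{equation}
If $\rho<1$, then $\E V_k/k\to\rho/(1-\rho)$. Together with \eqref{eq:sand}, Wald's identity, the law of large numbers and Fatou's lemma, this gives $\E S/\E\nu=\rho/(1-\rho)$. We write
\[
\F(t)=\P(S>t),\qquad Q(t)=-\log\F(t).
\]

\begin{thm}\label{thm:W}
Let $t\to\infty$ and $k\gg Q(t)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\P(A>1)>0$, $\rho<1$, $d=\rho/(1-\rho)$ and $k\,\E\min\{S,aS^2/t\}\ll t$, where $a=1+|\log(k\F(t))|$.
\item[(b)] $\P(A>1)>0$, $d=0$ and $k\,\E\min\{S,t\}\ll t$.
\item[(c)] $A\le1$ a.s., $d=\rho/(1-\rho)$ and $\sqrt{k+t}\;Q(t)\ll t$.
\end{enumerate}
Then $\P(W_k-dk>t)\sim\P(V_k-dk>t)\sim kH(t)$.
\end{thm}

The hypotheses are checked by means of two propositions, proved in Sections \ref{sec:nest} and \ref{sec:sharp} without using Theorem \ref{thm:W}.

\begin{prop}\label{prop:h}
If $\P(A>1)>0$, then $H(t)\sim h(t)$, and for some $p>0$
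\begin{equation}\label{eq:dbl}
\eps^p\le h(\eps t)/h(t)\le\eps^{-p},\qquad t>0,\quad 0<\eps\le1.
\end{equation}
In particular $Q(t)=O(\log t)$. If $\P(U>t)$ is regularly varying with index $-\alpha<0$, then
\begin{equation}\label{eq:rv}
h(t)\sim\Gamma(1+\alpha)\,\E[U^\alpha-(U-1)^\alpha]\,\P(U>t).
\end{equation}
\end{prop}

\begin{prop}\label{prop:Q}
Condition {\rm(i)} of Theorem \ref{thm:1} is equivalent to $Q(t)\ll\sqrt t$. If $\P(A\ge1)>0$, then $Q(t)=O(t^{1/3})$.
\end{prop}

We now deduce the results of the introduction. The only exceptions are \eqref{eq:neutral} and the implication (ii)$\Rightarrow$(i), which are proved in Sections \ref{sec:neutral} and \ref{sec:sharp}.

\begin{proof}[Proof of Theorems \ref{thm:1}, \ref{thm:2}, \ref{thm:3} and \ref{thm:4}]
{\sc Step 1.} Suppose that $k$ and $t=(n-(1+2d)k)/2$ satisfy the hypotheses of Theorem \ref{thm:W}. We show that $\P(X_n<k)\sim kH(t)$. As in \cite{DPZ,BD},
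\[
\P(T_k>n)\le\P(X_n<k)\le\P(T_{k+r}>n)+\P\big(\inf_jX_j<-r\big).
\]
The gambler's ruin formula gives $\P_\o(\inf_jX_j<-r)\le\min\{1,A_{-r}\cdots A_0U\}$. Since $\E U^s\le\sum_j(\E A^s)^j<\infty$, the last term is at most $Ce^{-cr}$. It is $o(\F(t))$ for $r=\lceil KQ(t)\rceil$ with $K$ large.

In all three cases $Q(t)\ll\sqrt t$, so Lemma \ref{lem:ins} below gives $\F(t+O(r))\sim\F(t)$. Also $r\ll k$. Hence Theorem \ref{thm:W} applies with $k+r$ in place of $k$ as well. By \eqref{eq:T}, both hitting time probabilities are asymptotic to $kH(t)$.

{\sc Step 2.} In the ballistic regime take $k=\lceil vn-x\rceil$. Since $1+2d=1/v$, we have $t=x/(2v)+O(1)$.

Let $\P(A>1)>0$. If $x\ge\eps n$, then (a) and \eqref{eq:range} hold by dominated convergence, because $\E S<\infty$ and the logarithmic factors are $O(\log n)$. If $x\le vn/2$, then $k\asymp n$, and (a) follows from \eqref{eq:range}, Proposition \ref{prop:h} and
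\[
\E\min\{S,\lambda S^2\}\le2\int_0^\infty\min\{1,\lambda y\}\F(y)\,dy.
\]
This proves Theorem \ref{thm:2}, and (iii) in this case.

If $A\le1$, Proposition \ref{prop:Q} shows that (c) and $k\gg Q(t)$ hold in the range of (iii) under (i), and in the range of Theorem \ref{thm:3}. The implication (iii)$\Rightarrow$(ii) is trivial. Finally, the first part of Theorem \ref{thm:4} is case (b) with $k=\lceil x\rceil$.
\end{proof}

\subsection{Quantities describing the environment}
For $i\le j$ let $\Pi_{i,j}=A_{i+1}\cdots A_j$, with $\Pi_{i,i}=1$. The quenched means of $Z_j$ and $V_m$ are
\[
Y_j=\sum_{0\le i<j}\Pi_{i,j}=A_j(1+Y_{j-1}),\qquad D_m=Y_1+\dots+Y_m,
\]
where $Y_0=0$. For each $l\in\Z$ the variables
\[
U_l^-=\sum_{i\le l}\Pi_{i,l},\qquad U_l^+=\sum_{j\ge l}\Pi_{l,j}
\]
are independent copies of $U$.

\begin{lem}[Kesten \cite{K}, Goldie \cite{Go}]
Under \eqref{eq:kesten},
\[
\lim_{t\to\infty}t^\alpha\P(U>t)=\frac{\E[U^\alpha-(U-1)^\alpha]}{\alpha\E[A^\alpha\log A]}\in(0,\infty).
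\]
\end{lem}

With \eqref{eq:rv} this gives $h(t)\sim\mathcal C_1(\alpha)t^{-\alpha}$, and hence the second part of Theorem \ref{thm:4}. For $\alpha>1$ put $a=1+|\log(nx^{-\alpha})|$. The integral in \eqref{eq:range} is of order $(a/x)^{\alpha-1}$, $(a/x)\log x$ or $a/x$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. Corollary \ref{cor} follows.

\section{The approach}\label{sec:app}

By \eqref{eq:sand}, Theorem \ref{thm:W} is a statement about one big jump in a sum of iid cycles. This picture appears as a heuristic in \cite{BD}. General theorems of this kind, such as those in \cite{DDS}, require regularity of the tail. For finite variance they need in particular that it be insensitive to shifts of order $\sqrt t$. Without \eqref{eq:kesten} we have no such information in advance.

We obtain it from a classical fact: the passage time of a birth and death chain is a sum of independent geometric variables (see Keilson \cite{Ke} and Fill \cite{F}). We show that the same is true of $S$, conditionally on the environment and on the lifetimes of all families. The largest of the means will be called the depth of the cycle. Lack of memory then controls shifts of the tail. When $A\le1$, we single out the deepest cycle rather than the largest one, and no further regularity is needed.

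Condition (i) has the following meaning. A stretch of $L$ sites with $A>1-1/L$ holds the walk for time $t$ with probability about $e^{-ct/L^2}$. The Gaussian fluctuations of the rest of the trip are negligible when $L^2\gg\sqrt t$. Stretches of that length are affordable exactly when $|\log\P(A>1-1/L)|\ll L$.

To compute $H$ we study $V_m$ in a window long enough to contain a trap. If $\P(A>1)>0$, one geometric summand carries almost the whole mean $D_m$, and $D_m$ is close to a product $U_l^-U_l^+$. Under \eqref{eq:kesten}, describing a trap by such a product goes back to Enriquez, Sabot and Zindy \cite{ESZ}. With positive and zero drifts, the trap is a run of sites with $A=1$. A Pr\"ufer angle shows that the two perpetuities at its ends are now added to its length.

\section{Preliminaries}\label{sec:pre}

\subsection{Geometric summands}
Put $z_M=1+1/M$. A geometric variable with mean $M$ is at least $l$ with probability $z_M^{-l}$, and its generating function at $1+\zeta$ is $1/(1-M\zeta)$. If $G$ is a sum of independent geometric variables with total mean at most $D$, then Markov's inequality with $\zeta=1/(2D)$ gives
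\begin{equation}\label{eq:crude}
\P(G>t)\le2z_{2D}^{-t}.
\end{equation}

Let $p_0\in(0,1]$, $p_1,p_2,\ldots\in(0,1)$ and $b_i=p_{i-1}(1-p_i)$. Let $J_j$ be the symmetric tridiagonal matrix indexed by $\{0,\dots,j\}$, with zero diagonal and off-diagonal entries $\sqrt{b_1},\dots,\sqrt{b_j}$. It is similar to the transition matrix of the walk with right jump probabilities $p_i$, killed on leaving $\{0,\dots,j\}$. So its spectrum is a symmetric subset of $(-1,1)$, whose maximum increases with $j$. The polynomials $P_j(z)=\det(I-\sqrt zJ_j)$ satisfy
\begin{equation}\label{eq:jac}
P_j=P_{j-1}-b_jzP_{j-2},\quad P_{-1}=P_0=1,\qquad \frac{P_j(1)}{P_j(z)}=\prod_{\theta}\frac{1-\theta^2}{1-\theta^2z},
\end{equation}
where $\theta$ runs over the positive eigenvalues. The last product is the generating function of a sum of independent geometric variables with means $\theta^2/(1-\theta^2)$.

\begin{lem}\label{lem:V}
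Under $\P_\o$, $V_m$ is distributed as a finite sum of independent geometric variables. Their means $\mu_1\ge\mu_2\ge\cdots$ are given by
\begin{equation}\label{eq:poly}
\mathcal P_m(\zeta):=\prod_i(1-\mu_i\zeta)=\sum_{l\ge0}(-\zeta)^l\sum_{0\le i_1<j_1<\dots<i_l<j_l\le m}\Pi_{i_1,j_1}\cdots\Pi_{i_l,j_l}.
\end{equation}
For $\zeta\ge0$, we have $\mu_1\zeta<1$ if and only if the sequence
\begin{equation}\label{eq:ric}
y_0=0,\qquad y_j=A_j\frac{1+y_{j-1}}{1-\zeta y_{j-1}}
\end{equation}
satisfies $\zeta y_j<1$ for all $j\le m$. In that case $\E_\o(1+\zeta)^{V_m}=\prod_{j\le m}(1-\zeta y_j)^{-1}$.
\end{lem}

\begin{proof}
Suppose that $\zeta y_i<1$ for $i<j$. Conditioning on the previous generation gives, by induction,
\[
\E_\o\big[(1+\zeta)^{V_{j-1}}w^{Z_j}\big]=\frac1{1-(w-1)y_j}\prod_{i<j}\frac1{1-\zeta y_i},\qquad 0\le w\le1.
\]
So the weighted law of $Z_j$ is a multiple of the geometric law with mean $y_j$. Hence $\E_\o(1+\zeta)^{V_j}$ is finite exactly when also $\zeta y_j<1$, and it then equals $1/\mathcal P_j$ with $\mathcal P_j=\prod_{i\le j}(1-\zeta y_i)$. By \eqref{eq:ric}, with $\mathcal P_{-1}=\mathcal P_0=1$,
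\[
\mathcal P_j-\mathcal P_{j-1}=A_j(\mathcal P_{j-1}-\mathcal P_{j-2})-\zeta A_j\mathcal P_{j-2}=-\zeta\sum_{0\le i<j}\Pi_{i,j}\mathcal P_{i-1}.
\]
The second expression yields the expansion in \eqref{eq:poly}. The first shows that $\o_1\cdots\o_j\mathcal P_j(z-1)$ solves \eqref{eq:jac} with $p_0=1$ and $p_i=\o_i$.
\end{proof}

Let $F$ be the size of the first family and $\ell$ its \emph{lifetime}, that is, the number of its nonempty generations. Take $p_i=1-\o_{i+1}$. By the branching property,
\[
\phi_j(z):=\E_\o[z^F;\ell\le j]=\o_1/(1-b_1z/(1-b_2z/(\cdots/(1-b_jz)))).
\]
This continued fraction equals $\o_1(I-\sqrt zJ_j)^{-1}(0,0)$. The formula for the difference of consecutive convergents reads
\[
\E_\o[z^F;\ell=j]=\frac{\o_1b_1\cdots b_jz^j}{P_j(z)P_{j-1}(z)}.
\]
By \eqref{eq:jac}, given $\o$ and $\ell$, the variable $F-\ell$ is distributed as a sum of independent geometric variables. We call the largest of their means the \emph{depth} of the family, and set it equal to zero if $\ell=0$. For fixed $\o$ it is nondecreasing in $\ell$.

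The same applies to every family. Let $\Delta_i$ be the largest depth of a family in the $i$th cycle, and $\Delta=\Delta_1$. It is a function of that cycle alone, so the triples $(\nu_i,S_i,\Delta_i)$ are iid.

\begin{lem}\label{lem:depth}
For $t,y\ge0$, integers $r,m\ge1$ and $M\ge1$,
\begin{align}
\P(S>t-y\mid\Delta)&\le z_\Delta^{y+1}\,\P(S>t\mid\Delta)\quad\text{on }\{\Delta>0\},\label{eq:mem}\\
\P(S>t,\Delta\le M)&\le Ce^{-ct/M},\label{eq:shallow}\\
\P_\o(S>t,\nu\le r,\Delta\le M)&\le z_M^{-t}e^{2\sqrt{tD_r}/M},\label{eq:sharpS}\\
\P_\o(V_m>t)&\le z_M^{-t}e^{2\sqrt{tD_m}/M}\quad\text{if }\mu_1\le M.\label{eq:sharpV}
\end{align}
\end{lem}

\begin{proof}
The environment and the lifetimes determine $\nu$ and $\Delta$, and given them the families are independent. So $S$ is conditionally distributed as a geometric variable with mean $\Delta$ plus an independent variable. Lack of memory gives \eqref{eq:mem}.

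Let $F_i^*$ be the size of the $i$th family if it has depth at most $M$ and no member in generation $r$, and let $F_i^*=0$ otherwise. On $\{\nu\le r,\Delta\le M\}$ we have $S\le\sum_{i\le r}F_i^*$. For $i=1$ the restriction has the form $\ell\le j$, with $j$ determined by $\o$. By the spectral theorem, $\phi_j(1+\zeta)=\sum_\mu w_\mu/(1-\mu\zeta)$ with $0\le\mu\le M$, $w_\mu\ge0$ and $\sum w_\mu\le1$. Hence, for $0\le\zeta<1/M$,
\[
\E_\o(1+\zeta)^{F_1^*}\le1+\frac{\zeta\,\E_\o F_1^*}{1-M\zeta},\qquad \E_\o F_1^*=\sum_\mu w_\mu\mu\le M.
\]
The same holds for every $i\le r$, and $\sum_{i\le r}\E_\o F_i^*\le D_r$. Therefore
\[
\E_\o\big[(1+\zeta)^S;\nu\le r,\Delta\le M\big]\le\exp\Big\{\frac{\zeta\min\{D_r,rM\}}{1-M\zeta}\Big\}.
\]
Taking $\zeta=1/(2M)$ and $r=\lfloor t/(8M)\rfloor$, and using \eqref{eq:nu}, we get \eqref{eq:shallow}.

Taking $\zeta=(1-\delta)/M$, we bound the left side of \eqref{eq:sharpS} by $z_M^{-t}\exp\{\delta t/M+D_r/(\delta M)\}$. If $D_r\le t$, choose $\delta=\sqrt{D_r/t}$. If $D_r>t$, the right side of \eqref{eq:sharpS} is at least one. The same computation proves \eqref{eq:sharpV}, because $1/\mathcal P_m(\zeta)\le\exp\{\zeta D_m/(1-M\zeta)\}$.
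\end{proof}

\begin{lem}\label{lem:ins}
If $t\to\infty$, $y\ge0$ and $(y+1)Q(t)\ll t$, then $\F(t\pm y)\sim\F(t)$.
\end{lem}

\begin{proof}
Let $M=c't/Q(t)$ with $c'$ small. By \eqref{eq:mem} and \eqref{eq:shallow}, $\F(t-y)\le z_M^{2y+1}\F(t+y)+C\F(t)^2$, and $z_M^{2y+1}\to1$.
\end{proof}

\subsection{Environments without drift to the left}
In this subsection $A\le1$ a.s. Then $D_r\le r^2$. Since $S\le V_r$ on $\{\nu\le r\}$, the bounds \eqref{eq:nu} and \eqref{eq:crude} with $r=\lceil t^{1/3}\rceil$ give
\begin{equation}\label{eq:third}
\F(t)\le Ce^{-ct^{1/3}}.
\end{equation}
Let $\chi(x)=\E e^{-x(1-A)}$. This function is convex and decreasing, and $\chi(1)<1$. Thus $\chi(x)\le e^{-c\min\{x,1\}}$ for $x\ge0$. For $\theta>0$,
\begin{equation}\label{eq:lyap}
\E[e^{\theta Y_{j+1}}\mid Y_0,\dots,Y_j]\le e^\theta e^{\theta Y_j}\chi(\theta Y_j).
\end{equation}

\begin{lem}\label{lem:D}
We have $\P(D_m>u)\le e^{-c\sqrt u}$ for $u\ge Cm$. If $q=\P(A=1)>0$, $L\to\infty$ and $m\le L\log^2L$, then $\P(D_m>L^2/2)\le q^{L(1-o(1))}$.
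\end{lem}

\begin{proof}
By \eqref{eq:lyap}, $e^{\theta(Y_j-j)}\prod_{i<j}\chi(\theta Y_i)^{-1}$ is a supermartingale. So
\[
\E\prod_{j\le m}\chi(\theta Y_j)^{-1}\le e^{\theta(m+1)}.
\]
Recall also that $Y_{j+1}\le Y_j+1$.

For the first claim take $\theta=u^{-1/2}$. On $\{D_m>u\}$ we have $\sum_{j\le m}\min\{\theta Y_j,1\}\ge\sqrt u/4$. This is clear if all $Y_j\le\sqrt u$, and otherwise at least $\sqrt u/2$ of them exceed $\sqrt u/2$. Markov's inequality gives the bound $\exp\{(m+1)/\sqrt u-c\sqrt u\}$.

For the second claim let $n_*$ be the number of $j\le m$ with $Y_j>\sqrt L$. Then $D_m\le m\sqrt L+n_*(n_*+1)/2$, so $D_m>L^2/2$ forces $n_*\ge L(1-o(1))$. Take $\theta=L^{-1/4}$, and note that $\theta m\ll L$ and $\chi(L^{1/4})\to q$.
\end{proof}

The next lemma gives \eqref{eq:shallow} with the exact exponential rate.

\begin{lem}\label{lem:res}
There is $K$ such that $\P(S>y,\Delta\le M)\le Cz_M^{-y}e^{-cM^{1/3}}$ whenever $0<M/2\le y\le (M/K)^2$.
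\end{lem}

\begin{proof}
Let $r=\lfloor c'M\rfloor$, with $c'$ so small that Lemma \ref{lem:D} applies to $D_r$ for $u\ge M/8$. We split the event into three parts.

Since $z_M^y\le e^{M/K^2}$, we have $\P(\nu>r)\le Cz_M^{-y}e^{-cM}$ for large $K$. By \eqref{eq:crude}, the part with $\nu\le r$ and $D_r\le M/8$ has probability at most
\[
\min\{2z_M^{-2y},\F(y)\}\le2z_M^{-y}\F(y)^{1/2},
\]
and \eqref{eq:third} applies. By \eqref{eq:sharpS} and Lemma \ref{lem:D}, for large $K$ the remaining part has probability at most
\[
z_M^{-y}\,\E\big[e^{2\sqrt{D_r}/K};D_r>M/8\big]\le Cz_M^{-y}e^{-c\sqrt M}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:W}}\label{sec:W}

In all three cases $k\F(t)\to0$. This is immediate in (a) and (b), and follows from $k\le t^2$ and \eqref{eq:third} in (c). Put $\xi_i=S_i-d\nu_i$ and $\Sigma_j=\xi_1+\dots+\xi_j$. In cases (a) and (c), $\E\xi_i=0$. Let $r=\lceil KQ(t)\rceil$, with $K$ so large that $\P(\nu>r)\le C\F(t)^3$. Then $r\ll k$ and $k\P(\nu>r)\ll\F(t)$.

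We shall use the following maximal inequality. If the steps of a random walk satisfy $\E e^{\lambda\xi}\le\varkappa$ with $\lambda>0$ and $\varkappa\ge1$, then it exceeds $y$ by time $k$ with probability at most $\varkappa^ke^{-\lambda y}$.

\medskip
{\sc Step 1. Lower estimate.} There is $y\gg r$ such that $\F(t+3y)\sim\F(t)$ and $\max_{j\le k}|\Sigma_j|/y\to0$ in probability. In case (c), take $\sqrt{k+t}\ll y\ll t/Q(t)$ and use Lemma \ref{lem:ins} and Kolmogorov's inequality. In cases (a) and (b), truncate $S_i$ at $t$. Then Kolmogorov's inequality, respectively Markov's, gives $\max_{j\le k}|\Sigma_j|/t\to0$ in probability. By Proposition \ref{prop:h} it suffices to let $y/t\to0$ slowly enough.

Let $n_0=\lfloor(1-\eps)k/\E\nu\rfloor$. For $i\le n_0$ let $\mathcal E_i$ be the event that
\begin{itemize}
\item $S_i>t+3y$ and $\nu_i\le r$;
\item the other cycles among the first $k$ have lengths at most $r$, the partial sums of their $\xi_j$ stay above $-y$, and $\sum_{j\le n_0,\,j\ne i}\nu_j<k-r$.
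\end{itemize}
The two requirements are independent, so $\P(\mathcal E_i)\sim\F(t)$ uniformly in $i$. Moreover $\P(\mathcal E_i\cap\mathcal E_j)\le\F(t)^2$ for $i\ne j$. On $\mathcal E_i$ we have $N>i$ and $V_k-dk\ge\Sigma_{N-1}-dr>t$. Bonferroni's inequality yields
\[
\P(V_k-dk>t)\ge(1-\eps-o(1))kH(t).
\]

\medskip
{\sc Step 2. Reduction of the upper estimate.} Let
\[
\mathcal R=\big\{\text{for some }j\le k:\ \Sigma_j>t-dr\text{ and }S_1,\dots,S_j\le t\big\}.
\]
By \eqref{eq:sand} and Wald's identity,
\[
\P(W_k-dk>t)\le\E N\cdot\F(t)+k\P(\nu>r)+\P(\mathcal R).
\]
Since $\E N\sim k/\E\nu$, it remains to prove $\P(\mathcal R)\ll k\F(t)$.

\medskip
{\sc Step 3. Cases (a) and (b).} Once Proposition \ref{prop:h} is known, a standard truncation argument applies, compare \cite{NTYY}. Let $a=1+|\log(k\F(t))|$, so that $a\to\infty$ and $a=O(\log t)$. Fix $\eps\in(0,1/2)$ and put
\[
\lambda=\frac{2a}{\eps t},\qquad \tilde\xi_i=S_i\1_{\{S_i\le\eps t/4\}}-d\nu_i.
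\]
The inequality $e^x\le1+x+x^2$ for $x\le1$ bounds $\E\exp\{\lambda(S\1_{\{S\le1/\lambda\}}-d\nu)\}$ by $1+C\lambda\E\min\{S,\lambda S^2\}$ in case (a), and by $1+2\lambda\E\min\{S,t\}$ in case (b). Both bounds are $1+o(a/k)$. Hence
\[
\E e^{\lambda\tilde\xi_1}\le1+o(a/k)+e^{a/2}\F(1/\lambda).
\]
By Proposition \ref{prop:h}, $ke^{a/2}\F(1/\lambda)\le C_\eps a^pe^{-a/2}\to0$. So the partial sums of the $\tilde\xi_i$ exceed $\eps t-dr$ by time $k$ with probability at most $e^{-2a+o(a)}\ll k\F(t)$.

If they do not and $\mathcal R$ occurs, then either two of $S_1,\dots,S_k$ exceed $\eps t/4$, or one of them lies in $((1-\eps)t,t]$. This has probability at most
\[
\big(k\F(\eps t/4)\big)^2+k\big(\F((1-\eps)t)-\F(t)\big)\le(C\eps+o(1))k\F(t).
\]
Now let $\eps\to0$.

\medskip
{\sc Step 4. Case (c).} Let $M_0=t/(8Q(t))$, so that $M_0\gg\sqrt{k+t}\gg r$. For $M\ge M_0$ define
\[
\xi_i^M=S_i\1_{\{S_i\le t,\,\Delta_i\le M\}}-d\nu_i,\qquad R^M=\max_{0\le j\le k}\sum_{i\le j}\xi_i^M.
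\]
We claim that
\begin{equation}\label{eq:claim}
\sup_{M\ge M_0}\E z_M^{R^M}\to1.
\end{equation}
Let $R'$ be the same maximum for $\xi_i'=S_i\1_{\{S_i\le M\}}-d\nu_i$. We have $\xi'_1\le M$, $\E\xi_1'\le0$ and $\E(\xi_1')^2\le C$. So for fixed $b>1$ and $0\le\lambda\le b/M$,
\[
\E e^{\lambda\xi_1'}\le1+C_b/M^2=1+o(1/k).
\]
The maximal inequality gives $\P(R'>y)\le(1+o(1))e^{-by/M}$. Since $b$ is arbitrary, $\E z_M^{R'}\to1$ uniformly in $M\ge M_0$.

Call $i$ exceptional if $M<S_i\le t$ and $\Delta_i\le M$. For all other $i$ we have $\xi_i^M\le\xi_i'$. By Lemma \ref{lem:res},
\[
\eta:=\E\big[z_M^S;M<S\le t,\Delta\le M\big]\le Cte^{-ct^{1/6}}.
\]
Summing over the time at which the maximum is attained, and over an exceptional index up to that time, we get
\[
\E z_M^{R^M}\le\E z_M^{R'}+k^2\eta\,(1+C/M^2+\eta)^k.
\]
As $k\le t^2$, this proves \eqref{eq:claim}.

Suppose that $\mathcal R$ occurs with index $j$. If $\Delta_1,\dots,\Delta_j\le M_0$, then $R^{M_0}>t-dr$. By \eqref{eq:claim}, this has probability at most $2e^{-t/(4M_0)}=2\F(t)^2$. Otherwise let $i\le j$ be the index of a deepest cycle. Then $\Delta_i>M_0$ and
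\[
t-dr-\widetilde R^{\Delta_i}<S_i\le t,
\]
where $\widetilde R^M$ is $R^M$ computed after deleting the $i$th cycle from the sequence. The family $(\widetilde R^M)$ is independent of that cycle and distributed as $(R^M)$. Condition on it and on $\Delta_i$, apply \eqref{eq:mem}, and sum over $i$. The result is
\[
\P(\mathcal R)\le2\F(t)^2+k\F(t)\sup_{M\ge M_0}\big(z_M^{dr+1}\,\E z_M^{R^M}-1\big)\ll k\F(t).
\]
This completes the proof.\qed

\section{Proof of Proposition \ref{prop:h}}\label{sec:nest}

\subsection{Behaviour of $h$}
Let $\gamma(y)=\E[(y/U)e^{-y/U}]$. Then
\begin{equation}\label{eq:hg}
h(t)=\E\int_{U'-1}^{U'}\gamma(t/y)\,\frac{dy}y .
\end{equation}
Choose $1<a<b$ with $\P(a\le A\le b)>0$. We have $U\stackrel d=1+AU$ with $A$ and $U$ independent, and $aU\le1+AU\le(1+b)U$ when $a\le A\le b$. Hence $\gamma(ay)\ge c\gamma(y)$ for all $y>0$. Since $\gamma(y)/y$ decreases, it follows that $\gamma(y/2)\le C\gamma(y)$. Differentiation gives $|y\gamma'(y)|\le C\gamma(y/2)\le p\gamma(y)$ for some $p$. So $\gamma$ satisfies \eqref{eq:dbl}, and by \eqref{eq:hg} so does $h$.

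Suppose that $\P(U>t)$ is regularly varying with index $-\alpha$. Karamata's Tauberian theorem and the monotone density theorem give $\gamma(t)\sim\alpha\Gamma(1+\alpha)\P(U>t)$. By Potter's bounds and $\gamma\le1$, for large $t$ and all $y>0$ we have $\gamma(t/y)\le C\gamma(t)(y^{\alpha/2}+y^{\alpha+1/2})$. Dominated convergence in \eqref{eq:hg} proves \eqref{eq:rv}.

Put $f(w)=e^{-t/w}$. Since $f'\le1/t$, we have $h(t)\le\E\min\{1,U/t\}$. Together with \eqref{eq:dbl} this gives
\begin{equation}\label{eq:hb}
ct^{-p}\le h(t)\le Ct^{-s},\qquad t\ge1.
\end{equation}
We call a quantity \emph{tiny} if it is $O(t^{-K})$ for every $K$. Define
\[
G_l=U_l^-U_l^+=\sum_{i\le l\le j}\Pi_{i,j},\qquad E_l=f(G_l)-f(G_l-U_l^+)\in[0,1],
\]
so that $\E E_l=h(t)$. Let $r=\lceil\log^2t\rceil$, and let $\widehat G_l$ be the part of $G_l$ with $l-r\le i$ and $j\le l+r$. By \eqref{eq:s}, $\E(G_l-\widehat G_l)^s\le Ce^{-cr}$. So $\P(G_l>\widehat G_l+1)$ is tiny.

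\begin{lem}\label{lem:G}
For large $t$, $\P(G_0>t)\le Ch(t)\log^4t$.
\end{lem}

\begin{proof}
Since $G_l-U_l^+\le G_{l-1}$, we have $f(G_0)-f(G_l)\le E_{l+1}+\dots+E_0$ for $l<0$. Thus
\[
(e^{-1}-e^{-2})\,\P\Big(G_0>t,\ \min_{-2r^2\le l<0}G_l\le t/2\Big)\le2r^2h(t).
\]
The $r$ variables $\widehat G_{-2r},\widehat G_{-4r},\dots,\widehat G_{-2r^2}$ are independent, and each exceeds $t/2-1$ with probability at most $1/2$. So the minimum exceeds $t/2$ with tiny probability.
\end{proof}

\subsection{Behaviour of $V_m$}
Let $m=\lfloor t^{s/(2p+3)}\rfloor$ and $u=t/\log^5t$. We prove that
\begin{equation}\label{eq:Vm}
\P(V_m>t)\sim mh(t)
\end{equation}
by comparing $\P_\o(V_m>t)$ with $\mathcal E=E_1+\dots+E_m$, whose mean is $mh(t)$.

\medskip
{\sc Step 1. Bad environments.} Write $D[a,b]=\sum_{a\le i\le j\le b}\Pi_{i,j}$, and consider the events
\begin{align*}
\mathcal B_0&=\{G_l>\widehat G_l+1\text{ for some }0\le l\le m\},\qquad \mathcal B_1=\{G_0>u\text{ or }G_m>u\},\\
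\mathcal B_2&=\{D[0,l]>u\text{ and }D[l,m]>u\text{ for some }0\le l\le m\}.
\end{align*}
The probability of $\mathcal B_0$ is tiny. By Lemma \ref{lem:G} and \eqref{eq:dbl}, $\P(\mathcal B_1)\le h(t)\log^Ct$ and
\[
\P(D[0,m]>u)\le(m+1)\,\P\Big(G_0>\frac u{m+1}\Big)\le m^{p+1}h(t)\log^Ct.
\]
Let $l^*$ be the first $l\le m$ with $D[0,l]>u$, and $l^*=m$ if there is none. This is a stopping time for $(A_l)$. Hence $\P(\mathcal B_2)\le\P(D[0,m]>u)^2\ll h(t)$, by \eqref{eq:hb} and the choice of $m$.

We always have $\mathcal E\le m$. Outside $\mathcal B_0\cup\mathcal B_2$, any two indices $l\in[r,m-r]$ with $G_l>u+1$ differ by less than $2r$, and so $\mathcal E\le Cr$. Therefore $\mathcal B_0\cup\mathcal B_1\cup\mathcal B_2$ contributes $o(mh(t))$ to the means of both $\mathcal E$ and $\P_\o(V_m>t)$.

In the next two steps $\o$ lies outside these events, so that
\begin{equation}\label{eq:good}
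G_0,\quad G_m,\quad D[0,l^*-1],\quad D[l^*,m]\quad\text{are at most }u.
\end{equation}
We write $\approx$ for equality up to a factor $1+o(1)$ and a tiny additive term, uniformly in such $\o$. For $w\le2t/\log^2t$, both $f(w)$ and $f'(w)$ are tiny. For $w\ge t/\log^2t$, a shift of $w$ by $O(u)$ changes them by a factor $1+o(1)$, and $uf'(w)\ll f(w)$.

\medskip
{\sc Step 2.} We show that $\P_\o(V_m>t)\approx f(D_m)$. By \eqref{eq:good}, the terms $\Pi_{i,j}$ of $D_m$ that do not satisfy $i<l^*\le j$ add up to at most $2u$. Every product in the coefficient of $\zeta^2$ in \eqref{eq:poly} contains such a term. So $\sum_{i<j}\mu_i\mu_j\le2uD_m$, and
\[
D_m\ge\mu_1\ge\frac{\sum_i\mu_i^2}{D_m}\ge D_m-4u.
\]
By \eqref{eq:crude}, the geometric summands other than the first add up to more than $u\log^2t$ with tiny probability. If $D_m\ge t/\log^2t$, this gives
\[
\P_\o(V_m>t)\approx\exp\Big\{-\frac{t+O(u\log^2t)}{D_m+O(u)}\Big\}\approx f(D_m).
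\]
If $D_m<t/\log^2t$, both sides are tiny, again by \eqref{eq:crude}.

\medskip
{\sc Step 3.} We show that $\mathcal E\approx f(D_m)$. Let $\tau_l=G_0+U_1^++\dots+U_l^+$. This is the sum of $\Pi_{i,j}$ over the intervals $[i,j]$ that meet $[0,l]$. By \eqref{eq:good},
\[
0\le\tau_l-G_l\le2u\ \text{ for }l\le l^*,\qquad \tau_m-\tau_{l^*}\le2u,\qquad 0\le\tau_m-D_m\le3u.
\]
Hence
\[
\sum_{l=1}^{l^*}E_l=\sum_{l=1}^{l^*}\int_{\tau_{l-1}}^{\tau_l}f'(w-\tau_l+G_l)\,dw\approx f(\tau_{l^*})-f(\tau_0)\approx f(D_m).
\]
The terms with $l>l^*$ add up to at most $2u\sup_{w\le\tau_m}f'(w)$, which is $o(f(D_m))$ plus a tiny term. This proves \eqref{eq:Vm}.

\subsection{Behaviour of $S$}
Let $n_0=\lfloor(1-\eps)m/\E\nu\rfloor$. By \eqref{eq:nu}, the first $n_0$ cycles end by time $m$ outside an event of tiny probability. So \eqref{eq:Vm} gives
\[
1-(1-\F(t))^{n_0}\le(1+o(1))mh(t)\to0.
\]
Thus $\limsup H(t)/h(t)\le1$. Conversely, by \eqref{eq:sand} with $k=m$,
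\[
\P(V_m>t)\le\E N\cdot\F((1-\eps)t)+m^2\F(\eps t/m)^2.
\]
By the bound just proved, the last term is at most $C_\eps m^{2p+2}h(t)^2\ll h(t)$. Hence $H((1-\eps)t)\ge(1-o(1))h(t)$. Using \eqref{eq:dbl} and letting $\eps\to0$, we obtain $H\sim h$.\qed

\section{Proof of formula \eqref{eq:neutral}}\label{sec:neutral}

In this section all assumptions of Theorem \ref{thm:3} are in force. Let $m=\lceil L_t\log t\rceil$. Since $Q(t)=O(t^{1/3})$, Theorem \ref{thm:W}(c) and Lemma \ref{lem:ins} give
\begin{equation}\label{eq:HV}
\P(V_m>t)\sim mH(t).
\end{equation}

\subsection{The perpetuity}
Write $U=J+U^*$, where $J$ is the number of initial ones in $A_1,A_2,\dots$. Then $U^*$ is independent of $J$ and has the law of $U$ given $A_1<1$. Exponential tails of such perpetuities go back to \cite{GG}. We need the critical exponent.

\begin{lem}\label{lem:U}
The constant $B$ is finite. Moreover, for all $y$, $\P(U\ge y)\le Cq^y$ and $\P(U\ge y,U^*>b)\le\epsilon(b)q^y$, where $\epsilon(b)\to0$ as $b\to\infty$.
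\end{lem}

\begin{proof}
Let $M_n(\theta)=\E e^{\theta Y_n}$, which increases to $\E e^{\theta(U-1)}$, and let $K_n(\theta)=\E[e^{\theta A}M_n(\theta A);A<1]$. From $M_n\le M_{n+1}=qe^\theta M_n+K_n$ we get $M_n(\theta)\le CK_n(\theta)/(\beta-\theta)$ for $0\le\theta<\beta$. So for $0\le\theta\le\beta$ and a small fixed $\delta>0$,
\[
K_n(\theta)\le C\,\E\Big[\frac{K_n(\theta A)}{1-A};A<1\Big]\le\frac12K_n(\theta)+C'K_n((1-\delta)\theta).
\]
Thus $K_n(\beta)\le(2C')^jK_n((1-\delta)^j\beta)$ for every $j$. By \eqref{eq:lyap}, $M_{n+1}(\theta)\le e^\theta(\chi(1)M_n(\theta)+e)$, so $\sup_nM_n(\theta)<\infty$ for small $\theta$. Hence $qB=\lim_nK_n(\beta)<\infty$. The tail bounds follow from $\P(J\ge y-U^*\mid U^*)\le q^{y-U^*}$.
\end{proof}

The lemma also applies to $\bar A=(3+A)/4$. We write $\bar U_j^\pm$ for the perpetuities built from the $\bar A_i$.

\subsection{The effective length of a trap}
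Define $\Lambda>1$ by $\mu_1=\cot^2(\pi/(2\Lambda))$, with $\mu_1$ as in Lemma \ref{lem:V}. Given $L>1$, put $\kappa=\pi/(2L)$ and
\[
g_A(x)=\kappa^{-1}\arctan(A\tan\kappa x)\ \text{ for }0<x<L,\qquad g_A(x)=x\ \text{ otherwise}.
\]
This is an increasing bijection of the real line, and $g_A^{-1}(x)=L-g_A(L-x)$. It satisfies $g_A(x)\le x$ and
\begin{equation}\label{eq:g}
Ax\le g_A(x)\le\min\{\bar Ax,\ Ax+Cx^3/L^2\},\qquad 0\le x\le3L/4.
\end{equation}
The lower bound is concavity of $\arctan$. The bound $\bar Ax$ holds because $g_1(x)=x$ and $\partial_Ag_A(x)\ge\sin(2\kappa x)/(2\kappa)\ge x/4$. The last bound follows from $\arctan y\le y$.

Define two sequences, running in opposite directions:
\[
x_0^-=0,\quad x_j^-=g_{A_j}(x_{j-1}^-+1),\qquad x_m^+=0,\quad x_{j-1}^+=g_{A_j}(x_j^++1).
\]
Take $\zeta=\tan^2\kappa$ in \eqref{eq:ric}. By the addition formula, $\tan\kappa x_j^-=y_j\tan\kappa$ up to the first $j$ with $\zeta y_j\ge1$, which is also the first $j$ with $x_j^-+1\ge L$. So by Lemma \ref{lem:V}, $\Lambda\ge L$ if and only if $x_m^-+1\ge L$. The formula for $g_A^{-1}$ shows that the validity of $x_j^-+x_j^++1\ge L$ does not depend on $j$. Hence, for each $0\le j\le m$,
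\begin{equation}\label{eq:cut}
\Lambda\ge L\iff x_j^-+x_j^++1\ge L.
\end{equation}

With $A_1'$ denoting the first factor in $U'$, let
\begin{align*}
\Psi(L)&=\sum_{\ell\in\Z}q^\ell\,\P(U+U'+\ell-1\ge L,\ A_1<1,\ A_1'<1)\\
&=(1-q)^{-1}\,\E\big[q^{\lceil L+1-U-U'\rceil};A_1<1,A_1'<1\big].
\end{align*}
The function $q^{-L}\Psi(L)$ has period one and is bounded away from $0$ and $\infty$. Its mean over a period is $qB^2/\beta$.

\begin{lem}\label{lem:L}
For large $t$ and $L\ge L_t/2$, we have $\P(\Lambda\ge L)\le Cmq^L$. For fixed $\eta\in(0,1)$, uniformly in $L_t/2\le L\le2L_t$,
\begin{gather}
(1-o(1))\,m\Psi(L+\eta)\le\P(\Lambda\ge L)\le(1+o(1))\,m\Psi(L-\eta),\label{eq:L}\\
\P\big(\Lambda\ge L,\ A_1,\dots,A_m\text{ contain no }(1-\eta)L\text{ consecutive ones}\big)\ll mq^L.\label{eq:run}
\end{gather}
\end{lem}

\begin{proof}
On $\{\Lambda\ge L\}$ let $j$ be the first index with $x_j^-\ge L/2-1$. Then $x_j^-<L/2$, and $\bar U_j^-\ge L/2$ by \eqref{eq:g}. By \eqref{eq:cut}, $x_j^+>L/2-1$. If $x_i^++1\le3L/4$ for all $i>j$, then \eqref{eq:g} gives $\bar U_j^+\ge L/2$. Otherwise $\bar U_i^+\ge3L/4$ for the largest $i$ at which this fails. By Lemma \ref{lem:U} and independence, the first case has probability at most $Cmq^L$, and the second at most $Cm^2q^{5L/4}\ll mq^L$. This proves the first claim.

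By a \emph{run} $(i,\ell)$ we mean that $A_{i+1}=\dots=A_{i+\ell}=1$, $A_i<1$ and $A_{i+\ell+1}<1$. Fix $b$, and apply the last bound of Lemma \ref{lem:U} on both sides of $j$. Outside an event of probability $(C\epsilon(b)+o(1))mq^L$, the event $\{\Lambda\ge L\}$ then requires a run with $\ell\ge L-2b$ such that $[i,i+\ell]$ meets $[0,m]$. The expected number of such runs with $[i,i+\ell]\not\subset[\sqrt m,m-\sqrt m]$ is $O((L+\sqrt m)q^L)\ll mq^L$. Since $b$ is arbitrary, \eqref{eq:run} follows.

The expected number of pairs of such runs is $O(m^2q^{2L})$. Along a run $x^-$ grows by one at each step. So by \eqref{eq:cut}, up to the same error, $\P(\Lambda\ge L)$ equals
\[
\sum_{\ell\ge L-2b}\ \sum_{\sqrt m\le i\le m-\sqrt m-\ell}q^\ell\,\P\big(x_i^-+x_{i+\ell}^++\ell+1\ge L,\ A_i<1,\ A_{i+\ell+1}<1\big).
\]
With probability tending to one, $\max_{0\le j\le m}\bar U_j^-\le\log^2L$. In that case \eqref{eq:g} gives $0\le x_i^--Y_i\le Cm\log^6L/L^2\to0$. Also $U_i^--1-Y_i=\Pi_{0,i}(U_0^--1)$. Thus $x_i^--(U_i^--1)\to0$ in probability, uniformly in the sum. By symmetry the same holds for $x_{i+\ell}^+-(U_{i+\ell}^+-1)$.

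Finally, since $B<\infty$, the terms of $\Psi(L\pm\eta)$ with $\ell<L-2b$ make up a proportion that tends to zero as $b\to\infty$, uniformly in $L$. Letting $t\to\infty$ and then $b\to\infty$ proves \eqref{eq:L}.
\end{proof}

\subsection{Conclusion}
Let $w(L)=\cos^{2t}(\pi/(2L))$, so that $w(\Lambda)=z_{\mu_1}^{-t}$. We have $w(L)\le e^{-\pi^2t/(4L^2)}$, with asymptotic equality for $L\asymp L_t$. In that range also $w'(L)\sim\beta(L_t/L)^3w(L)$. The convex function $\beta L+\pi^2t/(4L^2)$ has its minimum $3\beta L_t/2$ at $L_t$, where its second derivative is $3\beta/L_t$. Put
\[
I_t=m\,\Big(\frac{2\pi L_t}{3\beta}\Big)^{1/2}e^{-3\beta L_t/2}.
\]
Fix a small $\eta>0$ and let
\[
\mathcal G=\big\{|\Lambda-L_t|\le\eta L_t,\ D_m\le(1+2\eta)^2L_t^2/2\big\}.
\]

\medskip
{\sc Step 1.} Let $\Lambda'=\max\{\Lambda,L_t/2\}$. We claim that
\[
\E[w(\Lambda');\mathcal G^c]\le e^{-c_\eta L_t}I_t.
\]
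On $\{\Lambda\le L_t/2\}$ use $w(L_t/2)\le e^{-2\beta L_t}$. On the rest of $\{|\Lambda-L_t|>\eta L_t\}$ use the first bound of Lemma \ref{lem:L}. On what remains, $w(\Lambda)\le e^{-\beta L_t/2+\eta\beta L_t}$, and Lemma \ref{lem:D} bounds the probability by $e^{-\beta(1+2\eta-o(1))L_t}$. This proves the claim.

Since $D_m\le m^2$, \eqref{eq:sharpV} gives $\P_\o(V_m>t)\le w(\Lambda')e^{o(L_t)}$. So $\mathcal G^c$ contributes $o(I_t)$ to $\P(V_m>t)$. Furthermore,
\begin{equation}\label{eq:lap}
\E[w(\Lambda);\mathcal G]=\int_{(1-\eta)L_t}^{(1+\eta)L_t}w'(L)\,\P(\Lambda\ge L)\,dL+o(I_t)\sim qB^2I_t.
\end{equation}
Here we used Laplace's method and \eqref{eq:L} with an arbitrarily small shift. The periodic factor averages out because the peak has width of order $\sqrt{L_t}\to\infty$.

\medskip
{\sc Step 2.} On $\mathcal G$, for large $t$,
\[
\sum_{i\ge2}\frac{\mu_i}{\mu_1}=\frac{D_m}{\mu_1}-1\le\frac{\pi^2}8-1+O(\eta)<\frac13.
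\]
Let $V'$ be the sum of the geometric summands of $V_m$ other than the first, and $z=z_{\mu_1}$. Then $\P_\o(V_m>t)=\E_\o\min\{1,z^{V'-\lfloor t\rfloor-1}\}$. The last display gives $\E_\o z^{2V'}\le C$, so $\E_\o[z^{V'};V'>t]\le Cz^{-t}\to0$. Hence, uniformly on $\mathcal G$,
\[
\P_\o(V_m>t)\sim\Theta\,w(\Lambda),\qquad\Theta=\prod_{i\ge2}\Big(1-\frac{\mu_i}{\mu_1}\Big)^{-1}\le\frac32.
\]

\medskip
{\sc Step 3.} Since $\Theta$ is bounded, integrating \eqref{eq:run} as in \eqref{eq:lap} lets us assume, at a cost $o(I_t)$, that $A_1,\dots,A_m$ contain $\ell=\lfloor(1-2\eta)L_t\rfloor$ consecutive ones. Consider the coefficient of $(-\zeta)^l$ in \eqref{eq:poly}. The terms that use only these sites add up to $\binom{\ell+1}{2l}$. The others add up to at most
\[
\Big(D_m-\binom{\ell+1}2\Big)\frac{D_m^{l-1}}{(l-1)!},
\]
and the first factor is $O(\eta)L_t^2$ on $\mathcal G$. Therefore $\mathcal P_m(\sigma/L_t^2)=\cos\sqrt\sigma+O(\eta)$ for large $t$, uniformly in complex $|\sigma|\le4$. By Cauchy's estimate, the derivatives in $\sigma$ also differ by $O(\eta)$ on $|\sigma|\le3$. At $\sigma=L_t^2/\mu_1=\pi^2/4+O(\eta)$ we obtain
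\[
\frac1\Theta=-\frac{\mathcal P_m'(1/\mu_1)}{\mu_1}=\frac{\sqrt\sigma}2\sin\sqrt\sigma+O(\eta)=\frac\pi4+O(\eta).
\]
Letting $\eta\to0$ gives $\P(V_m>t)\sim\frac4\pi qB^2I_t$. In view of \eqref{eq:HV}, this is \eqref{eq:neutral}.\qed

\section{Sharpness of the conditions}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
Let $L\ge2$ be an integer. If $A_1,\dots,A_{L+1}>1-1/L$, the first $L$ generations of the first family stochastically dominate those in the constant environment $A\equiv1-1/L$. In that environment $b_i=b=\frac14(1-(2L-1)^{-2})$, and the lifetime equals $L$ with probability at least $b^L/2$. The top eigenvalue of $J_L$ is $2\sqrt b\cos(\pi/(L+2))\ge e^{-C/L^2}$. Since $S\ge F$, for $t\ge1$ we get
\[
Q(t)\le Ct/L^2+CL+(L+1)\,|\log\P(A>1-1/L)|.
\]
If $\P(A\ge1)>0$, take $L=\lceil t^{1/3}\rceil$. Under (i), take $L=\lceil Kt^{1/4}\rceil$. This gives $\limsup Q(t)/\sqrt t\le C/K^2$ for every $K$.

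Now suppose that (i) fails. Then $A\le1$, and $\P(A>1-\eps)\le e^{-c/\eps}$ along a sequence $\eps\to0$. Let $r=\lceil\eps^{-2}\rceil$. The probability that more than $1/\eps$ of $A_1,\dots,A_r$ exceed $1-\eps$ is at most $(re^{-c/\eps})^{1/\eps}\le e^{-c'/\eps^2}$. Outside this event, $\Pi_{i,j}\le4(1-\eps)^{j-i}$ for $0\le i\le j\le r$. With $\zeta=\eps^2/16$, induction in \eqref{eq:ric} gives, for $j\le r$,
\[
y_j\le\sum_{0\le i<j}\Pi_{i,j}(1-\eps/2)^{-(j-i)}\le8/\eps,\qquad \zeta y_j\le\eps/2.
\]
So $\E_\o(1+\zeta)^{V_r}\le e^{\eps r}$ and $\P_\o(V_r>\eps^{-4})\le e^{-c/\eps^2}$. Together with \eqref{eq:nu}, this shows that $Q(t)\ge c\sqrt t$ along $t=\eps^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}, implication {\rm(ii)}$\Rightarrow${\rm(i)}]
We may assume $A\le1$, since otherwise (i) holds. By \eqref{eq:third}, the centred variable $S-d\nu$ with $d=\rho/(1-\rho)$ has finite variance. The variance is positive because $\P(\nu=1,S=0)>0$. By \eqref{eq:T}, \eqref{eq:sand} and Anscombe's theorem, $(T_l-l/v)/\sqrt l$ has a nondegenerate Gaussian limit.

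If $X_n<k$ and the subsequent passage from $k$ to $k+l$ takes more than $n'$ steps, then $X_{n+n'}<k+l$. By the monotone coupling of nearest neighbour walks, the quenched probabilities of these two events are nonincreasing in every $\o_i$. The strong Markov property and Harris' inequality give
\begin{equation}\label{eq:harris}
\P(X_{n+n'}<k+l)\ge\P(X_n<k)\,\P(T_l>n').
\end{equation}
For an integer $b\ge3$, statement (ii) with $\eps=2v/b$ says that, along integers $t$,
\[
\P\big(X_{bt}<v(b-2)t\big)\sim v(b-2)t\,H(t).
\]
Fix $b\ge4$ and let $t'=t+\lceil\sqrt{bt}\rceil$. Apply \eqref{eq:harris} with
\[
n=3t,\qquad k=\lceil vt\rceil,\qquad n+n'=bt',\qquad k+l=\lceil v(b-2)t'\rceil.
\]
Then $n'-l/v=2\sqrt{bt}+O(1)$ and $l\sim v(b-3)t\ge vbt/4$. So $\liminf\P(T_l>n')$ is bounded below by a positive constant that does not depend on $b$. Consequently $Q(t')\le Q(t)+\log(Cb)$ for all large $t$. Since $\sqrt{t'}-\sqrt t\to\sqrt b/2$, iteration gives
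\[
\limsup_{t\to\infty}\frac{Q(t)}{\sqrt t}\le\frac{2\log(Cb)}{\sqrt b}.
\]
Let $b\to\infty$ and use Proposition \ref{prop:Q}.
\end{proof}

Our last statement shows that the logarithm in the condition $vn-x\gg\log n$ cannot be replaced by anything of smaller order. The reason is that the walk may start on the slope of a trap, and this slope has length of order $\log n$.

\begin{prop}\label{prop:edge}
Under \eqref{eq:kesten}, $\P(X_n\le0)\ge cn^{-\alpha}\log n$ for large $n$.
\end{prop}

\begin{proof}
Consider partial products $\Pi_0=1,\Pi_1,\dots$ of independent copies of $A$. For $w\ge1$, say that they are \emph{$w$-good} if $w<\sup_j\Pi_j\le Kw$ and $\sum_{j\le\sigma}\Pi_j^{-1}\le K$, where $\sigma$ is the first $j$ with $\Pi_j>w$. Under the law tilted by $A^\alpha$, the walk $\log\Pi_j$ has a finite positive drift. So its overshoots are tight and $\sum_j\Pi_j^{-1}<\infty$. Under the original law, $\sup_j\Pi_j=1$ with positive probability. Changing measure up to time $\sigma$, we find that for a large fixed $K$ the products are $w$-good with probability at least $cw^{-\alpha}$.

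Let $8K\le w\le n$. Suppose that $(\Pi_{-j,0})_{j\ge0}$ is $w$-good with passage time $\sigma$, and that $(\Pi_{0,j})_{j\ge0}$ is $(4n/w)$-good with passage time $\sigma'$. This has probability at least $cn^{-\alpha}$. The edge $(j,j+1)$ has conductance $\Pi_{j,0}$ for $j\le0$ and $1/\Pi_{0,j}$ for $j\ge0$. Hence the walk hits $-\sigma$ before $1$ with probability at least $1/K$.

The reversible measure gives mass more than $w$ to $-\sigma$, and at most $2K$ to $[1,\sigma']$. So the walk started from $-\sigma$ is in $[1,\sigma']$ at any given time with probability at most $2K/w\le1/4$. By reversibility again, it jumps from $\sigma'$ to $\sigma'+1$ within $n$ steps with probability at most $n/(w\Pi_{0,\sigma'})\le1/4$. Thus $\P_\o(X_n\le0)\ge1/(2K)$.

The events obtained for the different powers $w=K^j\in[8K,n]$ are disjoint. Summing over them completes the proof.
\end{proof}

\end{document}
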